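# Frobenius quantum codes from a single congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutta and Kurur classified the linear cyclic stabiliser codes over $\mathbb F_p$ whose length divides $p^t+1$. We give a short, self-contained proof. Every such code is the solution set of a congruence $v\equiv\theta u \pmod f$ with $\theta$ a constant, and one substitution decides when such a set is isotropic. The proof uses no Hermitian duality, roots of unity or cyclotomic cosets. The same substitution gives their nonlinear construction and its converse, and reduces their distance and decoding theorems to the classical BCH results.

## 1. The theorem and earlier proofs

Let $p$ be a prime, let $t\ge1$, and let $n$ divide $p^t+1$. Put
$$Q=p^t,\qquad N=X^n-1,\qquad R=\mathbb F_p[X]/(N).$$
Since $p\nmid n$, the polynomial $N$ is squarefree over every extension of $\mathbb F_p$. Divisors of $N$ are always taken monic, and dimensions are over $\mathbb F_p$. The automorphism $\sigma$ raises each coefficient of a polynomial to the $p$-th power. Over $\mathbb F_{p^2}$ we also write $\bar f=\sigma f$.

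We identify $u=\sum u_iX^i\in R$ with its coefficient vector, indexed modulo $n$. The space $R^2$ carries the nondegenerate symplectic form
$$\langle (u,v),(x,y)\rangle=\sum_i(u_iy_i-v_ix_i).$$
A subspace $S$ is *isotropic* if $S\subseteq S^\perp$. A *cyclic stabiliser code* is specified by an isotropic $R$-submodule $S\subseteq R^2$. It encodes $n-\dim S$ qudits, and its *centraliser* is $S^\perp$.

Given a quadratic extension $K=\mathbb F_p(\eta)$, identify $R^2$ with $K[X]/(N)$ by $(u,v)\mapsto u+\eta v$. The code is *linear* if $S$ is an ideal of this ring.

The main theorem of Dutta and Kurur is the following classification [1, Theorems IV.4, IV.6, IV.7 and Corollary IV.5].

**Theorem 1.** *Let $K=\mathbb F_p(\eta)$ be quadratic and let $S$ be an ideal of $K[X]/(N)$.*

*(a) If $t$ is odd, then $S$ is isotropic only if $S=0$.*

*(b) If $t$ is even, then $S$ is isotropic if and only if $S=(gh)$ for some factorisation*
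$$N=g\,h\,\bar h,\qquad g\in\mathbb F_p[X],\quad h\in K[X].$$

*(c) In (b), the factors $g,h,\bar h$ are pairwise coprime, $\dim S=n-\deg g$, and $S^\perp=(h)$. Every $\mathbb F_p$-irreducible factor of $N$ of odd degree divides $g$. In particular $X-1$ divides $g$, and so does $X+1$ if it divides $N$.*

In [1] the equation $N/g=h\bar h$ is phrased as follows: for each irreducible factor $r$ of $N/g$ over $K$, exactly one of $r,\bar r$ divides $h$. We have made explicit two provisos that are tacit there, namely the exception $S=0$ and the condition $X+1\mid N$.

### Previous proofs

**The original proof.** Dutta and Kurur first show that $S$ is "uniquely cyclic" and determine how the irreducible factors of $N$ split over $K$. They then represent multiplication by $\eta$ by an auxiliary polynomial, which they examine modulo each irreducible factor. For the converse they build a module by Chinese remaindering and prove separately that it is the required ideal. Bag and Dey [2] follow the same plan for negacyclic codes. Gandhi, Kurur and Mittal [3] extend the classification to modified symplectic forms.

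**The Hermitian route.** The shortest derivation I know from the literature has three steps.

1. For $K$-linear codes, symplectic and Hermitian orthogonality agree [4, Theorem 3], [5, Lemma 18].
2. One computes the Hermitian dual of a cyclic code. It follows that $S$ is isotropic exactly when the defining set $Z$ of $S^\perp$ satisfies $Z\cap(-pZ)=\emptyset$ [6, Lemma 13]. A polynomial version is [4, Theorem 13].
3. Since $-p\equiv p^{t+1}\pmod n$, the set $-pZ$ equals $Z$ for odd $t$ and $pZ$ for even $t$. One then translates back to polynomials.

Part (a) also follows from results obtained in this framework by Chen, Ling and Zhang [7, §2.2] and by Li [8]. This route rests on the two duality results in steps 1 and 2, and it does not apply to nonlinear codes. For those there are general structure theories that work one cyclotomic coset at a time [9, 10, 11].

### What is new

The contribution is the criterion of Theorem 2, with its direct proof. It gives at once the necessity and sufficiency in Theorem 1, the obstruction for odd $t$, and the isotropy of the nonlinear codes of [1]. No new codes are claimed.

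From the Hermitian route we keep only the convolution identity (2) below, which is where the computation of a cyclic dual begins. Both duality results and the passage through defining sets are replaced by the substitution (3). The proof of Theorem 1 occupies Sections 2 and 3 and quotes no result from coding theory.

The polynomial form of the symplectic product is standard; see [4, Theorem 14]. The use of $u(X^{-1})=u^Q$ comes from [1], as does the use of the word $y-\theta x$ for distance and decoding.

## 2. The criterion

Let $K$ be any finite extension of $\mathbb F_p$, and fix $\theta\in K$. For a divisor $f\in K[X]$ of $N$, define the $R$-module
$$L(f)=\{(u,v)\in R^2:\ v\equiv\theta u \pmod f\}.$$
Let $e$ be the least common multiple of the conjugates $\sigma^i f$. It divides $N$ and is fixed by $\sigma$, so it lies in $\mathbb F_p[X]$. Applying powers of $\sigma$ shows that
$$f\mid w\iff e\mid w\qquad\text{for } w\in\mathbb F_p[X]. \tag{1}$$

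**Theorem 2.** *The module $L(f)$ is isotropic if and only if both of the following hold:*

*(i) $e=N$;*

*(ii) $\theta^Q=\theta$ or $L(f)=0$.*

*Proof.* For $s=(u,v)$ and $s'=(x,y)$ in $R^2$, put
$$D(s,s')=u^Qy-v^Qx\in R.$$
In $R$ we have $u^Q=\sum u_iX^{iQ}=\sum u_iX^{-i}$, and likewise for $v$. Hence
$$D(s,s')=\sum_{j}\sum_i(u_iy_{i+j}-v_ix_{i+j})X^j=\sum_{j=0}^{n-1}\langle X^js,s'\rangle X^j. \tag{2}$$
So an $R$-submodule is isotropic exactly when $D$ vanishes on it. For $s,s'\in L(f)$, substituting $v\equiv\theta u$ and $y\equiv\theta x$ gives
$$D(s,s')\equiv(\theta-\theta^Q)\,u^Qx \pmod f. \tag{3}$$

Suppose (i) and (ii) hold. Then $f\mid D(s,s')$ by (3), so $D(s,s')=0$ in $R$ by (1).

Conversely, suppose $L(f)$ is isotropic. It contains $(e,0)$ and $(0,e)$, on which $D$ takes the value $e^{Q+1}$. Thus $N\mid e^{Q+1}$, and $e=N$ because $N$ is squarefree. If $\theta^Q\ne\theta$, take any $s=(u,v)\in L(f)$ and put $s'=s$ in (3). This gives $f\mid u^{Q+1}$. Since $f$ is squarefree, it divides $u$, and therefore also $v$. By (1), $s=0$. ∎

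## 3. Proof of Theorem 1

Write $S=(f)$ with $f\mid N$, and take $\theta=-1/\eta$. Since $u+\eta v=\eta(v-\theta u)$, we have
$$S=L(f).$$
As $\theta\in\mathbb F_{p^2}\setminus\mathbb F_p$, we have $\theta^Q=\theta$ exactly when $t$ is even.

**(a)** This is immediate from Theorem 2.

**(b)** By Theorem 2, $S$ is isotropic exactly when $\operatorname{lcm}(f,\bar f)=N$. If this holds, put $g=\gcd(f,\bar f)$ and $h=f/g$. Then $\bar g=g$ and $N=f\bar f/g=gh\bar h$.

Conversely, if $N=gh\bar h$, then the three factors are pairwise coprime because $N$ is squarefree. Hence $\operatorname{lcm}(gh,g\bar h)=N$. This completes the classification.

**(c)** Coprimality was just shown. Any divisor $w\in\mathbb F_p[X]$ of $h\bar h$ equals $r\bar r$ with $r=\gcd(w,h)$, so it has even degree. The irreducible factors of odd degree therefore divide $g$. Also
$$\dim S=2(n-\deg gh)=2\deg h=n-\deg g.$$

To find $S^\perp$, note that for any $\theta\notin\mathbb F_p$ and any divisor $g\in\mathbb F_p[X]$ of $N$,
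$$L(g)=gR\times gR. \tag{4}$$
Indeed, subtracting $v\equiv\theta u\pmod g$ from its image under $\sigma$ gives $g\mid u$, and then $g\mid v$. The reverse inclusion is clear.

Now let $s\in(gh)$ and $s'\in(h)$. Then $D(s,s')$ is divisible by $g$ by (4), and by $h$ by (3) applied to $L(h)$. So it vanishes, by (1) with $f=gh$. Thus $(h)\subseteq S^\perp$. Both spaces have dimension $2n-2\deg h$, so they are equal. ∎

## 4. Nonlinear codes, distance and decoding

The same criterion gives the general construction of [1] and its properties [1, Theorems V.1, V.7 and VI.2].

The *joint weight* of $(x,y)$ is the number of indices $i$ with $(x_i,y_i)\ne(0,0)$. The *BCH distance* of a divisor $h\in K[X]$ of $N$ is the largest $\delta$ such that $h$ vanishes at $\delta-1$ distinct consecutive powers of a primitive $n$-th root of unity.

For part (c) below, and only there, we use two textbook facts that [1] also uses.

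* **BCH bound and decoding** [12, Chapter 6]. Let $h$ have BCH distance $\delta$. Every nonzero multiple of $h$ in $K[X]/(N)$ has Hamming weight at least $\delta$. Any word of weight at most $(\delta-1)/2$ can be recovered in polynomial time from its residue modulo $h$.
* **Syndrome measurement.** Suppose a code state suffers the Pauli error labelled by $s'\in R^2$. For each $s\in S$, the corrupted state is an eigenvector of the stabiliser labelled by $s$. Measuring that operator reveals $\langle s,s'\rangle$ efficiently and leaves the state unchanged.

Running times are for fixed $p$.

**Theorem 3.** *Let $K=\mathbb F_p(\theta)$ have degree $d\ge2$, and suppose that*
$$N=g\prod_{i=0}^{d-1}\sigma^ih,\qquad g\in\mathbb F_p[X],\quad h\in K[X].$$
*Define $a\in K[X]/(N)$ by the Chinese remainder conditions*
$$a\equiv1\pmod g,\qquad a\equiv\sigma^i\theta\pmod{\sigma^ih}\quad(0\le i<d).$$

*(a) We have $a\in R$. The module $S=R\cdot(g,ag)$ equals $L(gh)$ and has dimension $n-\deg g$.*

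*(b) $S$ is isotropic if and only if $d\mid t$ or $h=1$.*

*(c) Suppose $d\mid t$ and $h$ has BCH distance $\delta$. Then $S^\perp=L(h)$, and every nonzero element of $S^\perp$ has joint weight at least $\delta$. Errors of weight at most $(\delta-1)/2$ can be corrected in time polynomial in $n$.*

The construction in [1] is the case $\theta=\alpha\eta$ with $\alpha\in\mathbb F_p^\times$ and $d\mid t$. Part (b) shows that this divisibility hypothesis is also necessary when $S\ne0$. The case $d=2$, $\theta=-1/\eta$ gives the distance bound and decoder for the codes of Theorem 1.

*Proof.* **(a)** The map $\sigma$ permutes the congruences defining $a$, so $\sigma a=a$ and $a\in R$.

Conjugating $v\equiv\theta u\pmod h$ shows that $(u,v)\in L(h)$ exactly when $v\equiv au$ modulo every $\sigma^ih$, that is, modulo $N/g$. Together with (4), this gives
$$L(gh)=L(g)\cap L(h)=\{(u,au):u\in gR\}=S.$$
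Hence $\dim S=\dim gR=n-\deg g$.

**(b)** Apply Theorem 2 with $f=gh$. Here $e=N$. We have $\theta^Q=\theta$ exactly when $d\mid t$, and $S=0$ exactly when $h=1$.

**(c)** Put $s_0=(g,ag)$. For $s'=(x,y)\in R^2$, put $\varepsilon=y-\theta x$. Since $\theta\notin\mathbb F_p$, the coefficient $\varepsilon_i$ determines $(x_i,y_i)$. In particular, the Hamming weight of $\varepsilon$ is the joint weight of $s'$. As $a^Q\equiv\theta^Q=\theta\pmod h$,
$$D(s_0,s')=g^Q(y-a^Qx)\equiv g^Q\varepsilon\pmod h. \tag{5}$$

The shifts of $s_0$ span $S$. Also $g$ divides $D(s_0,s')$ and is invertible modulo $h$. So (2), (1) and (5), in that order, give
$$s'\in S^\perp\iff D(s_0,s')=0\iff gh\mid D(s_0,s')\iff h\mid\varepsilon.$$
Thus $S^\perp=L(h)$, and the BCH bound gives the weight estimate.

To correct an error $s'$, measure the stabilisers labelled by the $n$ shifts $X^js_0$. By (2), the outcomes are the coefficients of $D(s_0,s')$. By (5), dividing by $g^Q=g(X^{-1})$ modulo $h$ gives $\varepsilon\bmod h$. BCH decoding recovers $\varepsilon$, and hence $s'$. Applying the inverse Pauli operator restores the state. ∎

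The wording of [1] formally allows $d=1$. In that case $S=\{(u,\theta u):u\in gR\}$ is trivially isotropic. The weight bound needs $d\ge2$, since for $d=1$ the weight-one pair $(1,\theta)$ lies in $S^\perp$.

## 5. Complements

**The codes are not CSS, and for $d\ge3$ they are not linear.** Let $S\neq0$ be as in Theorem 3. Suppose it is preserved by a map
$$(u,v)\mapsto(c_1u+c_2v,\ c_3u+c_4v),\qquad c_i\in\mathbb F_p.$$
Apply this map to $(g,ag)$, reduce modulo $h\ne1$ and cancel $g$. The result is
$$c_3+c_4\theta=\theta(c_1+c_2\theta).$$
This fails for the projection $(u,v)\mapsto(u,0)$, so $S$ is not a product $C_1\times C_2$ and the code is not CSS. If $d\ge3$, the equation forces $c_2=c_3=0$ and $c_1=c_4$. Multiplication by a quadratic element $\eta$ is not of this form, so the code is not linear for any choice of $\eta$.

**The code space can be chosen shift-invariant.** In [1], a code is called cyclic when its code space is invariant under the unitary shift $T$ of the qudits. This holds for every isotropic $R$-submodule $S$ after a suitable choice of phases.

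Rescale the commuting Pauli operators of a basis of $S$ so that their $p$-th powers are the identity. This defines a homomorphism $W$ on $S$ such that each $W(s)$ is a scalar multiple of the Pauli operator labelled by $s$. With $n^{-1}$ taken in $\mathbb F_p$, put
$$W'(s)=\prod_{j=0}^{n-1}T^{-j}\,W(n^{-1}X^js)\,T^j.$$
Each factor is a scalar multiple of the Pauli operator labelled by $n^{-1}s$, so all such factors commute as $s$ ranges over $S$. Hence $W'$ is a homomorphism of the same kind as $W$. Reindexing the product gives $T^{-1}W'(Xs)T=W'(s)$. The common fixed space of $W'(S)$ is therefore $T$-invariant.

**Modified symplectic forms.** Gandhi, Kurur and Mittal [3] consider
$$\langle s,s'\rangle_m=\sum_i(u_iy_{mi}-v_ix_{mi}),$$
where $m^2\equiv1\pmod n$ and the hypothesis on the length is $n\mid Q+m$. Again $p\nmid n$. Now $u^Q=\sum u_iX^{-mi}$, so the coefficient of $X^j$ in the same polynomial $D(s,s')$ is $\langle s,X^{-j}s'\rangle_m$. With this in place of (2), Sections 2 and 3 apply unchanged and prove their classification too.
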